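\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The discriminant bound for CM curves of genus 2]{A short proof of the explicit discriminant bound for CM curves of genus 2}
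\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frey, Le Fourn and Lorenzo Garc\'ia gave, under GRH, an explicit bound for the discriminant of the cyclic quartic CM field of a genus 2 curve, in terms of the bad reduction of the curve and of the real quadratic subfield. We give a short proof of their theorem, with better constants. The $L$-functions involved need explicit estimates only on a segment of the real axis.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Serre and Tate \cite{ST68}, a jacobian with complex multiplication acquires good reduction everywhere over a finite extension of its base field. From genus $2$ on, the curve need not do so. In 2017, Habegger and Pazuki \cite[Thm.~1.3]{HP17} showed that it rarely does when the genus is $2$ and the endomorphism ring is the maximal order of a cyclic quartic field $K$ containing a given real quadratic field $F$. They bounded the discriminant $\Delta_K$ in terms of $F$ and of
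\[
h^0=\frac{1}{60[k:\Q]}\log N(\Delta^0_{min}(C_k))\geq0,
\]
where $\Delta^0_{min}(C_k)$ is the minimal discriminant of the curve $C$ over the number field $k$.

In 2023, Frey, Le Fourn and Lorenzo Garc\'ia gave an explicit form of this bound under the Generalized Riemann Hypothesis (GRH). We write $h_F$, $R_F$ and $\gamma_F$ for the class number, the regulator and the Euler--Kronecker constant of $F$.

\begin{thm}[{\cite[Thm.~1.2]{FLL23}}]\label{thm:FLL}
Assume GRH. Let $K$ be a cyclic quartic CM field with real quadratic subfield $F$, and let $C$ be a genus $2$ curve over a number field $k$ whose jacobian has CM by $\Ocal_K$. Then
\[
\Delta_K\leq\max\left\{e^{e^{64}},\ (144000h_F^3R_F)^{64},\ e^{10\left(60h^0+\frac{\gamma_F}{2}+\frac14\log\Delta_F+8.4R_F+1.45\right)}\right\}.
\]
\end{thm}

Our purpose is to give a simpler proof. It yields the following statement, in which each of the three terms is smaller than its counterpart above.

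\begin{thm}\label{thm:main}
Under the hypotheses of Theorem \ref{thm:FLL},
\[
\Delta_K\leq\max\left\{e^{e^{16}},\ (h_FR_F)^{64},\ e^{10\left(h^0+\frac{\gamma_F}{2}+\frac14\log\Delta_F+7R_F\right)}\right\}.
\]
\end{thm}

Choosing $k$ large enough, we recover the consequence drawn in \cite{FLL23}.

\begin{cor}\label{cor:main}
If moreover $C$ has potentially good reduction everywhere, this bound holds with $h^0=0$, and so depends on $F$ alone.
\end{cor}

We keep the strategy of \cite{HP17}, which is to compare two expressions for the Faltings height of $\Jac(C)$. We also keep the idea of \cite{FLL23} that a pointwise bound $|z_{12}|\gg\Delta_K^{-1/2}$ on the off-diagonal period can replace equidistribution. We start from the same facts about heights as these papers, recalled in Subsection \ref{sec:heights}, and we assume no result of \cite{FLL23}. There are three simplifications.

First, the bound on $z_{12}$ comes from the norm of a single $2\times2$ determinant. This replaces the case analysis of \cite[Sec.~3.2]{FLL23}.

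Second, the main difficulty is to average $(\Delta_K^{1/2}/N(\Ccal))^{1/2}$ over a coset in the class group, where $N(\Ccal)$ is the least norm of an integral ideal in the class $\Ccal$. In \cite{HP17,FLL23} this is done with truncated sums and subconvexity along whole vertical lines. We bound each term by the central value of the partial zeta function of $\Ccal$, so that only the point $s=1/2$ matters. The positivity behind this step goes back to Hecke and Siegel \cite{Sie35}. Its closest use known to us is by Khayutin \cite[Prop.~4.1]{Kha20}, who also records Blomer's suggestion to work directly with the partial zeta function, as we do. A related average appears in \cite{BV26}.

Third, one elementary inequality for a sum over zeros bounds the central values from above, and both the class number and the Faltings height from below. It is a crude form of an argument of Soundararajan \cite{Sou09}. It replaces Chandee's subconvexity theorem \cite{Cha09}, the explicit estimates for $\zeta$ in the critical strip, the Phragm\'en--Lindel\"of interpolation, the numerical integrations, and the bounds of Louboutin and of Badzyan, all of which are used in \cite{FLL23}. This is our only use of GRH, which we need for the $L$-functions of the characters of the class group of $K$.

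Section \ref{sec:setup} contains the notation and the results on CM surfaces that we quote. Section \ref{sec:period} treats the period matrix, and Section \ref{sec:average} the average over a coset. They are combined in Section \ref{sec:infinite} to bound the archimedean part of the height, and Theorem \ref{thm:main} is deduced in Section \ref{sec:main}.

\section{Set-up}\label{sec:setup}

The following notation is used throughout.

\begin{itemize}
\item $K\subset\C$ is a cyclic quartic CM field, with real quadratic subfield $F$, discriminant $\Delta=\Delta_K$, different $\Dcal$, class group $\Cl_K$ and class number $h_K$.
\item $\sigma$ generates $\Gal(K/\Q)$. Thus $\sigma^2$ is complex conjugation, and the norm of $x\in K$ is $N(x)=|x\,\sigma(x)|^2$.
\item For a number field $E$, $\gamma_E$ is the constant term of $\zeta_E'/\zeta_E$ at $s=1$.
\item For $\Ccal\in\Cl_K$, $N(\Ccal)$ is the least norm of an integral ideal in $\Ccal$, and
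\[
T(\Ccal)=\big(\Delta^{1/2}/N(\Ccal)\big)^{1/2}.
\]
\item $H_0$ is the subgroup $\{\Ccal\,\sigma(\Ccal):\Ccal\in\Cl_K\}$ of $\Cl_K$.
\item $Z=\left(\begin{smallmatrix}z_1&z_{12}\\z_{12}&z_2\end{smallmatrix}\right)$ is a point of the Siegel upper half-space, and $Y=\left(\begin{smallmatrix}y_1&y_{12}\\y_{12}&y_2\end{smallmatrix}\right)=\Im Z$.
\item $\chi_{10}$ is the product of the squares of the ten even theta constants.
\end{itemize}

We call $Z$ \emph{reduced} if it lies in Siegel's fundamental domain. Then $0\leq2y_{12}\leq y_1\leq y_2$ and $y_1\geq\sqrt3/2$, so
\begin{equation}\label{eq:reduced}
\det Y\geq\tfrac34y_1y_2\geq\tfrac9{16}.
\end{equation}

\subsection{CM surfaces and their conjugates}\label{sec:CM}

We recall the classical theory, for which see \cite{Shi98}. Let $A$ be a principally polarised complex abelian surface with CM by $\Ocal_K$. The CM types of $K$ are the sets $\{\sigma^j,\sigma^{j+1}\}$, so after twisting the action of $\Ocal_K$ by an automorphism, $A$ has type $\{1,\sigma\}$. It is then described by a fractional ideal $I$ and a totally imaginary $\xi\in K$ with $\xi I\bar I=\Dcal^{-1}$. Namely, $A$ is isomorphic to
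\[
A_{I,\xi}=\C^2/v(I),\qquad v(x)=\big(\sqrt{2|\xi|}\,x,\ \sqrt{2|\sigma(\xi)|}\,\sigma(x)\big),
\]
polarised by the standard hermitian form $\langle a,b\rangle=a_1\bar b_1+a_2\bar b_2$. Note that
\begin{equation}\label{eq:normxi}
N(\xi)N(I)^2=\Delta^{-1}.
\end{equation}

If $Z$ is a period matrix of $A$, then $A$ is also $\C^2/(\Z^2+Z\Z^2)$, polarised by the hermitian form with matrix $Y^{-1}$. The columns of $(1_2\ Z)$ therefore correspond to a $\Z$-basis $e_1,\dots,e_4$ of $I$ such that
\begin{equation}\label{eq:basis}
\begin{gathered}
\big(\langle v(e_i),v(e_j)\rangle\big)_{1\leq i,j\leq2}=Y^{-1},\\
v(e_3)=z_1v(e_1)+z_{12}v(e_2),\qquad\Im\langle v(e_3),v(e_1)\rangle=1.
\end{gathered}
\end{equation}

The reflex of $(K,\{1,\sigma\})$ is $(K,\{1,\sigma^{-1}\})$. Let $g\in\operatorname{Aut}(\C/K)$ act on the Hilbert class field of $K$ as the Artin symbol of an ideal $\mathfrak a$. The main theorem of complex multiplication gives, for a suitable $\xi'$,
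\begin{equation}\label{eq:shimura}
{}^gA_{I,\xi}\simeq A_{I',\xi'}\qquad\text{with}\qquad[I']^{-1}=[I]^{-1}\,[\mathfrak a\,\sigma^{-1}(\mathfrak a)].
\end{equation}

\subsection{Faltings heights}\label{sec:heights}

Let $h(A)$ be the stable Faltings height, normalised as in \cite{HP17}, that is, with the metric $\|\omega\|^2=(2\pi)^{-2}|\int\omega\wedge\bar\omega|$. We quote three unconditional results. The first is the formula of Colmez and Obus.

\begin{thm}[\cite{Col93,Obu13}, see {\cite[Sec.~4.2]{HP17}}]\label{thm:colmez}
An abelian surface $A$ with CM by $\Ocal_K$ has height
\[
h(A)=\frac14\log\frac{\Delta}{\Delta_F}+\frac{\gamma_K-\gamma_F}{2}-\log2\pi-\gamma_\Q.
\]
\end{thm}

This is often written $h(A)=-\frac12\log f-\Re\frac{L'}{L}(0,\psi)$, where $\psi$ is a quartic Dirichlet character attached to $K$ and $f$ is its conductor. The two forms agree by the functional equation, since $\Delta=f^2\Delta_F$ and $\zeta_K(s)=\zeta_F(s)L(s,\psi)L(s,\bar\psi)$.

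The second is the decomposition of the height into local terms. For a complex jacobian surface $A$ with period matrix $Z$, put
\[
h^\infty(A)=-\tfrac1{10}\log\big(2^8\pi^{10}\,|\chi_{10}(Z)|\,(\det Y)^5\big).
\]
This does not depend on the choice of $Z$.

\begin{thm}[{\cite[Thm.~4.5 and Cor.~4.6]{HP17}}]\label{thm:decomp}
Let $C$ be a genus $2$ curve whose jacobian $A$ has CM. For every sufficiently large number field $k$ over which $C$ is defined,
\[
h(A)=h^0+\frac1{[k:\Q]}\sum_{\tau:k\to\C}h^\infty({}^\tau A).
\]
\end{thm}

The exponent of a prime in $\Delta^0_{min}(C_k)$ is the least valuation of the discriminant of a Weierstrass equation of $C$ that is integral at this prime. An integral equation stays integral over an extension, so $h^0$ cannot increase when $k$ is enlarged.

The third result is an estimate for theta constants.

\begin{prop}[{\cite[Prop.~5.6]{HP17}}]\label{prop:chi10}
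Every reduced $Z$ satisfies
\[
|\chi_{10}(Z)|\geq8\cdot10^{-5}\min\{1,\pi|z_{12}|\}^2e^{-2\pi\Tr Y}.
\]
\end{prop}

\section{Bounds on the reduced period matrix}\label{sec:period}

In this section $Z$ is a reduced period matrix of $A_{I,\xi}$ and $e_1,\dots,e_4$ is the basis in \eqref{eq:basis}. We estimate the two quantities that appear in Proposition \ref{prop:chi10}.

\subsection{The off-diagonal coefficient}

\begin{prop}\label{prop:z12}
We have $|z_{12}|\geq2\Delta^{-1/2}$.
\end{prop}

\begin{proof}
Write $v(e_1)=(a_1,a_2)$ and $v(e_3)=(b_1,b_2)$, and put
\[
\delta=|a_1b_2-a_2b_1|^2,\qquad\delta'=|a_1\bar b_2-\bar a_2b_1|^2.
\]
By \eqref{eq:basis}, $\delta=|z_{12}|^2\,|\det(v(e_1),v(e_2))|^2=|z_{12}|^2/\det Y$. Expanding the squares and using \eqref{eq:basis} again,
\[
\delta'-\delta=4\Im(\bar a_1b_1)\Im(\bar a_2b_2)\leq\big(\Im(\bar a_1b_1+\bar a_2b_2)\big)^2=1.
\]
The element $w=e_1\sigma(e_3)-\sigma(e_1)e_3$ of $I\sigma(I)$ is nonzero, because $e_3/e_1\notin\Q$. Since $\delta=4|\xi\sigma(\xi)|\,|w|^2$ and $\delta'=4|\xi\sigma(\xi)|\,|\sigma(w)|^2$, we get from \eqref{eq:normxi}
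\[
\delta(\delta+1)\geq\delta\delta'=16N(\xi)N(w)\geq16N(\xi)N(I)^2=16/\Delta.
\]
Hence $\delta\geq\min\{1,8/\Delta\}=8/\Delta$, and $|z_{12}|^2=\delta\det Y\geq4/\Delta$ by \eqref{eq:reduced}.
\end{proof}

\subsection{The trace of the imaginary part}

The next lemma and its proof are those of \cite[Lem.~3.6(i)]{HP17}, with the constant found in \cite[Sec.~3.3]{FLL23}.

\begin{lem}\label{lem:trace}
We have $\Tr Y\leq\frac23T([I]^{-1})$.
\end{lem}

\begin{proof}
Let $j\in\{1,2\}$. By \eqref{eq:reduced}, \eqref{eq:basis}, the arithmetic-geometric mean inequality and \eqref{eq:normxi},
\[
\frac4{3y_j}\geq\langle v(e_j),v(e_j)\rangle\geq4N(\xi)^{1/4}N(e_j)^{1/2}=\frac{4N(e_jI^{-1})^{1/2}}{\Delta^{1/4}}.
\]
The ideal $e_jI^{-1}$ is integral and lies in $[I]^{-1}$, so $y_j\leq\frac13T([I]^{-1})$.
\end{proof}

\section{Central values and the average of the inverse minimal norms}\label{sec:average}

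In view of Lemma \ref{lem:trace} and \eqref{eq:shimura}, we have to average $T$ over a coset of $H_0$. This section proves the following bound.

\begin{prop}\label{prop:average}
Assume GRH and $\Delta\geq\max\{e^{e^{16}},(h_FR_F)^{64}\}$. For every coset $H$ of $H_0$ in $\Cl_K$,
\[
\frac1{\#H}\sum_{\Ccal\in H}T(\Ccal)\leq16R_F+104.
\]
\end{prop}

For a class $\Ccal$ and a character $\chi$ of $\Cl_K$, put
\[
\Lambda(s,\Ccal)=\Delta^{s/2}(2\pi)^{-2s}\Gamma(s)^2\sum_{J\in\Ccal}N(J)^{-s},\qquad\Lambda(s,\chi)=\sum_{\Ccal\in\Cl_K}\chi(\Ccal)\Lambda(s,\Ccal),
\]
where $J$ runs over integral ideals. Thus $\Lambda(s,\chi)$ is the completion of the Hecke $L$-function $L(s,\chi)$. By Hecke's theorem \cite[Ch.~VII, \S5]{Neu99}, $\Lambda(s,\Ccal)$ continues meromorphically to $\C$ and satisfies $\Lambda(s,\Ccal)=\Lambda(1-s,\Ccal')$ with $\Ccal'=[\Dcal]\Ccal^{-1}$. Its only poles are simple ones at $1$ and $0$, and away from them it is bounded in vertical strips. The residues are $\lambda$ and $-\lambda$, where
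\[
\lambda=R_K/w_K\leq R_F.
\]
Here $w_K\geq2$ is the number of roots of unity in $K$, and $R_K\leq2R_F$ because $\Ocal_K^\times$ has rank one and contains the fundamental unit of $F$.

\subsection{From minimal norms to central values}

\begin{lem}\label{lem:hecke}
Every class $\Ccal$ satisfies $T(\Ccal)\leq4\Lambda(\frac12,\Ccal)+16\lambda+100$.
\end{lem}

\begin{proof}
For $x>0$ define
\[
W(x)=\frac1{\sqrt x}\iint_{\substack{t,u>0\\tu>x}}e^{-2\pi(t+u)}\frac{dt\,du}{\sqrt{tu}}>0.
\]
By Fubini's theorem, $\int_0^\infty W(x)x^{s-1}dx=(2\pi)^{-2s}\Gamma(s)^2/(s-\frac12)$ for $\Re s>\frac12$. Mellin inversion gives
\[
S(\Ccal):=\sum_{J\in\Ccal}W\Big(\frac{N(J)}{\Delta^{1/2}}\Big)=\frac1{2\pi i}\int_{\Re s=2}\Lambda(s,\Ccal)\frac{ds}{s-\frac12}.
\]
Move the line to $\Re s=-1$, where the integral equals $-S(\Ccal')$ by the functional equation. The poles at $1$, $\frac12$ and $0$ have residues $2\lambda$, $\Lambda(\frac12,\Ccal)$ and $2\lambda$. Keeping only the term of an ideal of least norm in $\Ccal$, we obtain
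\[
\Lambda(\tfrac12,\Ccal)+4\lambda=S(\Ccal)+S(\Ccal')\geq W\big(T(\Ccal)^{-2}\big)>0.
\]
This proves the lemma if $T(\Ccal)\leq100$. Otherwise the domain $tu>T(\Ccal)^{-2}$ contains the quadrant $t,u>\frac1{100}$, and the lemma follows from
\[
\frac{W(T(\Ccal)^{-2})}{T(\Ccal)}\geq\Big(\int_0^\infty e^{-2\pi t}\frac{dt}{\sqrt t}-\int_0^{1/100}\frac{dt}{\sqrt t}\Big)^2=\Big(\frac1{\sqrt2}-\frac15\Big)^2>\frac14.\qedhere
\]
\end{proof}

\subsection{Three consequences of GRH}

Much sharper forms of the next estimates are known, see for instance \cite{Cha09} for (i) and \cite{Iha06} for (iii). These weak ones suffice, and they have a common proof.

\begin{lem}\label{lem:GRH}
Under GRH, the following hold.
\begin{itemize}
\item[(i)] $|\Lambda(\frac12,\chi)|\leq e^{40}\Delta^{0.4}$ for every character $\chi$ of $\Cl_K$.
\item[(ii)] $\lambda h_K\geq e^{-30}\Delta^{0.49}$.
\item[(iii)] $\gamma_K\geq-\frac1{12}\log\Delta-47$.
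\end{itemize}
\end{lem}

\begin{proof}
Let $\Xi(s)=\Lambda(s,\chi)$ if $\chi\neq1$, and $\Xi(s)=s(s-1)\Lambda(s,\chi)$ if $\chi=1$. This function is entire, and under GRH its zeros are $\rho=\frac12+it_\rho$ with $t_\rho$ real. Its Hadamard factorisation \cite[Thm.~5.6 and Prop.~5.7]{IK04} gives, for real $s>\frac12$,
\[
G(s):=\frac{d}{ds}\log|\Xi(s)|=\sum_\rho\Re\frac1{s-\rho}=\sum_\rho\frac{s-\frac12}{(s-\frac12)^2+t_\rho^2}.
\]
Term by term, $G(s)/(s-\frac12)$ is non-increasing and $(s-\frac12)G(s)$ is non-decreasing. Therefore
\begin{equation}\label{eq:key}
\frac{s-\frac12}{0.6}\,G(1.1)\leq G(s)\leq\frac{0.6}{s-\frac12}\,G(1.1)\qquad\text{for }\tfrac12<s\leq1.1.
\end{equation}

At $s=1.1$ the Euler product gives $|\log L(s,\chi)|\leq4\log\zeta(s)<10$ and $|\frac{L'}{L}(s,\chi)|\leq-4\frac{\zeta'}{\zeta}(s)<40$. At the same point, the logarithm and the logarithmic derivative of $(2\pi)^{-2s}\Gamma(s)^2$ both lie in $[-5,0]$, and those of $s(s-1)$ lie in $[-3,0]$ and $[0,11]$. Hence
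\[
\big|\log|\Xi(1.1)|-0.55\log\Delta\big|\leq20,\qquad\big|G(1.1)-0.5\log\Delta\big|\leq60.
\]

(i) Integrating the lower bound in \eqref{eq:key} from $\frac12$ to $1.1$ gives
\[
|\Xi(\tfrac12)|\leq|\Xi(1.1)|\,e^{-0.3\,G(1.1)}\leq e^{38}\Delta^{0.4},
\]
and $|\Lambda(\frac12,\chi)|\leq4|\Xi(\frac12)|$.

(ii) Take $\chi=1$. On $[1,1.1]$ the upper bound in \eqref{eq:key} gives $G(s)\leq1.2\,G(1.1)$, so
\[
\lambda h_K=\Xi(1)\geq\Xi(1.1)\,e^{-0.12\,G(1.1)}\geq e^{-30}\Delta^{0.49}.
\]

(iii) Take $\chi=1$ and $s=1$ in the lower bound in \eqref{eq:key}. We get
\[
1+\tfrac12\log\Delta-2\log2\pi-2\gamma_\Q+\gamma_K=G(1)\geq\tfrac56G(1.1)\geq\tfrac5{12}\log\Delta-50,
\]
and $2\log2\pi+2\gamma_\Q>4$.
\end{proof}

\subsection{Averaging over a coset}

\begin{lem}\label{lem:index}
We have $[\Cl_K:H_0]\leq2^{2^{16}+1}h_F\Delta^{1/16}$.
\end{lem}

\begin{proof}
The index is the order of the kernel of $\Ccal\mapsto\Ccal\,\sigma(\Ccal)$. A class in this kernel is inverted by $\sigma$, hence fixed by $\Gal(K/F)=\{1,\sigma^2\}$. Let $r$ be the number of prime ideals of $F$ that ramify in $K$. By Chevalley's ambiguous class number formula \cite[Ch.~13, Lem.~4.1]{Lan90}, the number of fixed classes is
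\[
\frac{2^{r+1}h_F}{[\Ocal_F^\times:\Ocal_F^\times\cap N_{K/F}K^\times]}\leq2^{r+1}h_F.
\]
At most $2^{16}$ prime ideals of $F$ have norm below $2^{16}$, and the product of the norms of the ramified ones is at most $\Delta$. So $2^{16(r-2^{16})}\leq\Delta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
By orthogonality of characters,
\[
\frac1{\#H}\sum_{\Ccal\in H}\Lambda(\tfrac12,\Ccal)=\frac1{h_K}\sum_{\chi|_{H_0}=1}\overline{\chi(H)}\,\Lambda(\tfrac12,\chi).
\]
The sum on the right has $[\Cl_K:H_0]$ terms. By Lemma \ref{lem:index}, Lemma \ref{lem:GRH}(i) and (ii), and $h_F\lambda\leq h_FR_F\leq\Delta^{1/64}$, the right-hand side has absolute value at most
\[
2^{2^{16}+1}e^{70}\,\Delta^{\frac1{64}+\frac1{16}+0.4-0.49}\leq e^{46000}\Delta^{-0.01}.
\]
This is less than $1$, because $\log\Delta\geq e^{16}>8\cdot10^6$. It remains to average Lemma \ref{lem:hecke} over $H$.
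\end{proof}

\section{An upper bound for the archimedean part of the Faltings height}\label{sec:infinite}

\begin{prop}\label{prop:infinite}
Keep the hypotheses of Proposition \ref{prop:average}. Let $k\subset\C$ be a Galois number field containing the Hilbert class field of $K$, and let $A$ be a jacobian surface over $k$ with CM by $\Ocal_K$. Then
\[
\frac1{[k:\Q]}\sum_{\tau:k\to\C}h^\infty({}^\tau A)\leq\frac1{10}\log\Delta+7R_F+44.
\]
\end{prop}

\begin{proof}
Fix $\tau$, write ${}^\tau A\simeq A_{I,\xi}$, and take a reduced period matrix. Proposition \ref{prop:z12} gives $\min\{1,\pi|z_{12}|\}^2\geq\Delta^{-1}$. Since $2^8\pi^{10}\cdot8\cdot10^{-5}\cdot(9/16)^5>1$, Proposition \ref{prop:chi10}, \eqref{eq:reduced} and Lemma \ref{lem:trace} yield
\begin{equation}\label{eq:local}
h^\infty(A_{I,\xi})\leq\frac1{10}\log\Delta+\frac\pi5\Tr Y\leq\frac1{10}\log\Delta+\frac{2\pi}{15}\,T([I]^{-1}).
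\end{equation}
The map $g\mapsto[\mathfrak a\,\sigma^{-1}(\mathfrak a)]$ in \eqref{eq:shimura} is a homomorphism from $\Gal(k/K)$ onto $H_0$. So, as $g$ runs through $\Gal(k/K)$, the class $[I']^{-1}$ attached to ${}^{g\tau}A$ takes each value in the coset $[I]^{-1}H_0$ equally often. Apply \eqref{eq:local} to each ${}^{g\tau}A$. By Proposition \ref{prop:average}, the mean of $h^\infty({}^{g\tau}A)$ over $g$ is at most
\[
\frac1{10}\log\Delta+\frac{2\pi}{15}(16R_F+104)\leq\frac1{10}\log\Delta+7R_F+44.
\]
The embeddings of $k$ are partitioned into four cosets $\Gal(k/K)\tau$, which gives the result.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\Delta\geq\max\{e^{e^{16}},(h_FR_F)^{64}\}$. Enlarging $k$ does not increase $h^0$, so we may also assume that Theorem \ref{thm:decomp} and Proposition \ref{prop:infinite} apply to $A=\Jac(C)$. They give
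\[
h(A)\leq h^0+\frac1{10}\log\Delta+7R_F+44.
\]
On the other hand, Theorem \ref{thm:colmez} and Lemma \ref{lem:GRH}(iii) give
\[
h(A)\geq\frac5{24}\log\Delta-\frac{\gamma_F}2-\frac14\log\Delta_F-26.
\]
Now $\frac5{24}-\frac1{10}=\frac1{10}+\frac1{120}$ and $\frac1{120}\log\Delta>44+26$. Therefore
\[
\frac1{10}\log\Delta\leq h^0+\frac{\gamma_F}2+\frac14\log\Delta_F+7R_F.
\]
This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:FLL} and Corollary \ref{cor:main}.
\end{proof}

\begin{rem}
The lower bound for $h(A)$ used in \cite[Sec.~6]{FLL23} has slope $\frac{\sqrt5}{20}$ in $\log\Delta$. Since $\frac{\sqrt5}{20}-\frac1{10}<\frac1{84}$, the comparison as written there does not give the factor $10$ in the last exponent of Theorem \ref{thm:FLL}. That factor calls for a slope of at least $\frac15$, which Lemma \ref{lem:GRH}(iii) supplies.
\end{rem}

\begin{thebibliography}{FLL23}

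\bibitem[BV26]{BV26} M.~Bhargava and S.~Vemulapalli, \emph{The existence of small defining polynomials for number fields}, arXiv:2610.20600 (2026).

\bibitem[Cha09]{Cha09} V.~Chandee, \emph{Explicit upper bounds for $L$-functions on the critical line}, Proc. Amer. Math. Soc. \textbf{137} (2009), 4049--4063.

\bibitem[Col93]{Col93} P.~Colmez, \emph{P\'eriodes des vari\'et\'es ab\'eliennes \`a multiplication complexe}, Ann. of Math. \textbf{138} (1993), 625--683.

\bibitem[FLL23]{FLL23} L.~Frey, S.~Le Fourn and E.~Lorenzo Garc\'ia, \emph{Explicit height estimates for CM curves of genus 2}, arXiv:2311.13403 (2023).

\bibitem[HP17]{HP17} P.~Habegger and F.~Pazuki, \emph{Bad reduction of genus 2 curves with CM jacobian varieties}, Compos. Math. \textbf{153} (2017), 2534--2576.

\bibitem[Iha06]{Iha06} Y.~Ihara, \emph{On the Euler--Kronecker constants of global fields and primes with small norms}, in Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006, 407--451.

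\bibitem[IK04]{IK04} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[Kha20]{Kha20} I.~Khayutin, \emph{Non-vanishing of class group $L$-functions for number fields with a small regulator}, Compos. Math. \textbf{156} (2020); arXiv:1901.06710.

\bibitem[Lan90]{Lan90} S.~Lang, \emph{Cyclotomic fields I and II}, Grad. Texts in Math. 121, Springer, 1990.

\bibitem[Neu99]{Neu99} J.~Neukirch, \emph{Algebraic number theory}, Grundlehren Math. Wiss. 322, Springer, 1999.

\bibitem[Obu13]{Obu13} A.~Obus, \emph{On Colmez's product formula for periods of CM-abelian varieties}, Math. Ann. \textbf{356} (2013), 401--418.

\bibitem[Shi98]{Shi98} G.~Shimura, \emph{Abelian varieties with complex multiplication and modular functions}, Princeton University Press, 1998.

\bibitem[Sie35]{Sie35} C.~L.~Siegel, \emph{\"Uber die Classenzahl quadratischer Zahlk\"orper}, Acta Arith. \textbf{1} (1935), 83--86.

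\bibitem[Sou09]{Sou09} K.~Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. \textbf{170} (2009), 981--993.

\bibitem[ST68]{ST68} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\end{thebibliography}
\end{document}
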